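\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{Parabolic equations driven by rough paths:\\ a short proof of the Caruana--Friz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caruana and Friz showed that a linear parabolic equation with rough transport noise has a unique solution, which is a continuous function of the driving rough path in the uniform norm. We deduce this from Lyons' universal limit theorem, the solvability of the classical Cauchy problem and the weak maximum principle. The proof needs no derivative estimates for the approximate solutions, no compactness and no prior theory of differentiable rough flows. It covers every $p\geq 1$, works under weaker hypotheses and gives a rate of convergence.
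\end{abstract}

\section{Introduction}

Rough path theory \cite{Ly} makes the solution of a controlled differential equation a continuous function of the driving signal and finitely many of its iterated integrals. Caruana and Friz \cite[Theorem 15]{CF} proved the corresponding statement for
\begin{equation}
du=L_tu\,dt-\nabla u\cdot V(y)\,d\bx_t,\qquad u(0,\cdot)=\phi ,
\label{rpde}
\end{equation}
where $L_t=\frac12a^{ij}(t,y)\partial_{ij}+b^i(t,y)\partial_i$ is uniformly elliptic on $\R^e$ and $\bx$ is a weak geometric $p$-rough path. Following Kunita \cite{Ku}, they compose $u$ with the flow of $dy=V(y)\,d\bx$ and obtain a classical equation $\partial_tv=L^{\bx}_tv$. The difficulty is to show that its solution is stable in $\bx$. For this they use $C^4$ rough flows, interior $C^4$ regularity of solutions, Oleinik's a priori estimate, Duhamel's formula and three equicontinuity arguments.

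Later methods reach wider classes of equations. The viscosity approach of \cite{CFO} and \cite{FO} keeps the change of variables. It passes to the limit using $C^3$ rough flows, a comparison theorem for semicontinuous solutions and half-relaxed limits. It requires only $V\in\Lip^\gamma$ with $\gamma>p+2$, and gives locally uniform convergence. The Feynman--Kac approach of \cite{DFS} and \cite{BFS} rests on a theory of equations driven jointly by a Brownian motion and a rough path, and is carried out for $p<3$; local Lipschitz dependence on the driver is proved in \cite{BFS}. Energy methods in Sobolev spaces are surveyed in \cite{HHN}.

Our aim is a short proof of the whole theorem of \cite{CF}, for all $p$ and with uniform convergence on the whole space. We keep the change of variables and replace the stability argument by two observations.

The first is that $w=v^{\bz}-v^{\bx}$ vanishes at time $0$ and satisfies both
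\[
(\partial_t-L^{\bx}_t)w=(L^{\bz}_t-L^{\bx}_t)v^{\bz}
\qquad\text{and}\qquad
(\partial_t-L^{\bz}_t)w=(L^{\bz}_t-L^{\bx}_t)v^{\bx}.
\]
The proof in \cite{CF} follows the first identity, so it needs a $C^2$ bound on $v^{\bz}$ that is uniform as $\bz\to\bx$. In the second identity the right side involves only the fixed function $v^{\bx}$. The operator on the left now varies, but the constant in the maximum principle does not depend on the operator.

The second is that the universal limit theorem supplies the bounds needed to apply it to the differentiated equation. Lipschitz dependence on the starting point bounds the Jacobian of the flow. The equation for the Jacobian can therefore be cut off, and the same theorem bounds the second derivative. This leads to one inequality, (\ref{coef}) below, which contains both the regularity and the convergence of the coefficients of $L^{\bx}$.

Both devices have classical sources. The first is the principle, familiar from Lax and Richtmyer \cite{LR}, that consistency and stability imply convergence. Adjoining the variational equations and localizing is the usual route to rough flows; see \cite{LQ} and \cite[Chapter 11]{FV}. The point of this note is that they suffice. We quote only the approximation of rough paths by Lipschitz paths, the universal limit theorem and the existence of a solution to the classical Cauchy problem. All three are also taken as known in \cite{CF}, and are needed to define the objects in the statement. The last is used for one operator at a time, with no estimate.

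Section \ref{prelim} fixes notation and states the rough path facts. Section \ref{rpdes} contains the proof, and Section \ref{spdes} comments on random drivers.

\section{Preliminaries}\label{prelim}

Fix $T>0$ and $p\geq1$. By a \emph{rough path} we mean a weak geometric H\"older $p$-rough path. This is a map $\bx$ from $[0,T]$ to the free nilpotent group $G^{[p]}(\R^d)$, started at the unit, such that
\[
\|\bx\|=\max_{1\le k\le [p]}\ \sup_{s<t}\frac{|\bx^{(k)}_{s,t}|^{1/k}}{|t-s|^{1/p}}<\infty .
\]
Here $\bx^{(k)}_{s,t}$ is the $k$-th level of $\bx_s^{-1}\otimes\bx_t$. A Lipschitz path $x$ is identified with its lift $S_{[p]}(x)$. We put $B_M=\{\bx:\|\bx\|\le M\}$.

We say that $\bx^n\to\bx$ \emph{with uniform bounds} if the convergence is uniform on $[0,T]$ and $\sup_n\|\bx^n\|<\infty$. Convergence in the $\frac1p$-H\"older topology implies this. There is a constant $c=c(p,d)\ge1$ such that each element of $B_M$ is a uniform limit of lifted Lipschitz paths in $B_{cM}$; see \cite{FV06} or \cite[Chapter 8]{FV}.

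Let $q>p$ satisfy $[q]=[p]$, and set
\[
\rho(\bx,\bz)=\max_{1\le k\le[p]}\ \sup_{s<t}\frac{|\bx^{(k)}_{s,t}-\bz^{(k)}_{s,t}|}{|t-s|^{k/q}} .
\]
This metric is bounded on $B_M$, and
\begin{equation}
\bx^n\to\bx\ \text{ with uniform bounds}\quad\Longrightarrow\quad\rho(\bx^n,\bx)\to0 .
\label{interp}
\end{equation}
Indeed, the numerator is then at most $\min(\varepsilon_n,C|t-s|^{k/p})\le\varepsilon_n^{1-p/q}C^{p/q}|t-s|^{k/q}$, where $\varepsilon_n\to0$.

We write $C_M$ for constants that depend only on $M$ and the fixed data. A function $F(t,y,\bx)$ is called \emph{$\delta$-Lipschitz} if, for every $M$,
\[
|F(t,y,\bx)-F(t',y',\bx')|\le C_M\,\delta,\qquad
\delta=|t-t'|^{1/q}+|y-y'|+\rho(\bx,\bx'),
\]
for all $t,t',y,y'$ and all $\bx,\bx'\in B_M$. As usual, $\Lip^\kappa$ with $\kappa=n+\theta$, $n\in\mathbb{N}_0$, $0<\theta\le1$, consists of the $C_b^n$ functions whose $n$-th derivative is $\theta$-H\"older. The following is Lyons' theorem in its standard locally Lipschitz form \cite[Theorems 10.14 and 10.26]{FV}, applied with exponent $q$.

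\begin{theorem}[Universal limit theorem]\label{ult}
Let $W=(W_1,\dots,W_d)$ be $\Lip^\kappa$ vector fields on $\R^m$, with $\kappa>q$. For Lipschitz $x$, let $\pi_{(W)}(0,y;x)$ be the solution of $dy_t=W(y_t)\,dx_t$ started at $y$. This map has a unique extension to rough paths for which $(t,y,\bx)\mapsto\pi_{(W)}(0,y;\bx)_t$ is $\delta$-Lipschitz.
\end{theorem}

\section{Rough partial differential equations}\label{rpdes}

Let $Q=[0,T]\times\R^e$, let $D$ denote differentiation in space, and sum over repeated indices. We write $f\in C_b^{0,2}$ if $f$, $Df$ and $D^2f$ are bounded and continuous on $Q$, and $f\in C_b^{1,2}$ if $\partial_tf$ is too. For a Lipschitz driver $x$, a \emph{classical solution} of (\ref{rpde}) is a function $u\in C_b^{0,2}$ such that\footnote{The same identity is used in \cite{CF}, where the class is written $C_b^{1,2}$. For $x\in C^1$ the two notions agree. If $\dot x$ jumps, one can only ask that $u$ be Lipschitz in time.}
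\[
u(t,y)=\phi(y)+\int_0^tL_su(s,y)\,ds-\int_0^t\nabla u(s,y)\cdot V(y)\,dx_s .
\]
For rough drivers we use the notion of solution introduced in \cite{CF}.

\begin{definition}\label{sol}
Let $x^n$ be Lipschitz paths whose lifts converge to $\bx$ with uniform bounds, and suppose that (\ref{rpde}) driven by $x^n$ has a unique classical solution $u_n$. Every limit point of $(u_n)$ for uniform convergence on $Q$ is called a solution of (\ref{rpde}) driven by $\bx$.
\end{definition}

\subsection{First order equations}

Let $V\in\Lip^\gamma$ with $\gamma>p$, and choose $q<\gamma$. Let $\overleftarrow{\bx}^t_s=\bx_t^{-1}\otimes\bx_{(t-s)\vee0}$ be the path reversed at time $t$, and put
\[
\xi^{\bx}_t(y)=\pi_{(V)}(0,y;\bx)_t,\qquad
\zeta^{\bx}_t(y)=\pi_{(V)}(0,y;\overleftarrow{\bx}^t)_t .
\]
We omit the superscript when the driver is clear.

\begin{lemma}\label{inverse}
The maps $\xi_t$ and $\zeta_t$ are inverse to each other, and both $\xi$ and $\zeta$ are $\delta$-Lipschitz.
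\end{lemma}

\begin{proof}
Theorem \ref{ult} says that $\xi$ is $\delta$-Lipschitz. Reversal inverts increments, so it preserves bounded sets (uniformly in $t$) and convergence with uniform bounds. Hence $\zeta_t^{\bx}$ is $C_M$-Lipschitz in $y$ for $\bx\in B_M$, and the identities $\zeta_t\circ\xi_t=\xi_t\circ\zeta_t=\mathrm{id}$ pass from Lipschitz drivers to their limits. With $z=\zeta^{\bx'}_{t'}(y')$ we then have
\[
|\zeta^{\bx}_t(y)-z|\le C_M|y-\xi^{\bx}_t(z)|
\le C_M\bigl(|y-y'|+|\xi^{\bx'}_{t'}(z)-\xi^{\bx}_t(z)|\bigr)\le C_M\,\delta ,
\]
as required.
\end{proof}

This already gives the first order result \cite[Theorem 4]{CF}. If $L_t\equiv0$, classical solutions need only one space derivative. For $\phi\in C_b^1$ and Lipschitz $x$ the unique one is $\phi\circ\zeta_t$, by the method of characteristics. Since $|\phi\circ\zeta^{\bz}_t-\phi\circ\zeta^{\bx}_t|\le C_M\rho(\bz,\bx)$ on $B_M$, existence, uniqueness and continuity for rough drivers follow from (\ref{interp}).

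\subsection{Second order equations}

From now on $V\in\Lip^\gamma$ with $\gamma>p+2$, and $q$ is chosen so that $q<\gamma-2$.

\begin{lemma}\label{jets}
For every rough path, $\xi_t$ and $\zeta_t$ are $C^2$. The functions
\[
J=D\xi_t,\qquad H=D^2\xi_t,\qquad P=(D\zeta_t)\circ\xi_t,\qquad R=(D^2\zeta_t)\circ\xi_t
\]
of $(t,y,\bx)$ are $\delta$-Lipschitz, and are bounded on each $Q\times B_M$.
\end{lemma}

\begin{proof}
Consider first Lipschitz drivers in $B_{cM}$. By ordinary ODE theory $\xi_t$ is $C^2$, and with $Y=\xi_t(y)$ the triple $(Y,J,H)$ starts at $(y,I,0)$ and solves
\[
dY=V_i(Y)\,dx^i,\qquad dJ=DV_i(Y)J\,dx^i,\qquad
dH=\bigl(DV_i(Y)H+D^2V_i(Y)(J\cdot,J\cdot)\bigr)\,dx^i .
\]
Since $Y$ is $C_M$-Lipschitz in $y$, we have $|J|\le C_M$. Multiply the right side of the second equation by a smooth compactly supported function of $J$ that equals $1$ on this ball. The pair $(Y,J)$ solves the modified system, whose vector fields are $\Lip^{\gamma-1}$ and are the same for all these drivers. By Theorem \ref{ult}, $J$ is $\delta$-Lipschitz on this set of drivers. In particular $|H|\le C_M$. Now cut off the third equation in $(J,H)$ in the same way. The vector fields are $\Lip^{\gamma-2}$, so Theorem \ref{ult} shows that $H$ is $\delta$-Lipschitz as well.

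Approximate a general $\bx\in B_M$ by Lipschitz drivers in $B_{cM}$. By (\ref{interp}) and the estimates just proved, the corresponding $(Y,J,H)$ converge uniformly on $Q$. So $\xi_t^{\bx}$ is $C^2$, and the estimates for $J$ and $H$ pass to the limit.

Finally, $|J\theta|\ge|\theta|/C_M$ for all $\theta\in\R^e$, because $\xi_t$ has a $C_M$-Lipschitz inverse. By the inverse function theorem $\zeta_t$ is $C^2$, with $P=J^{-1}$ and $R=-PH(P\cdot,P\cdot)$. Thus $P$ is bounded, and it is $\delta$-Lipschitz since $P-P'=P(J'-J)P'$. Both properties carry over to the product $R$.
\end{proof}

The coefficients of $L_t$ are assumed to satisfy the following condition of \cite{CF}.

\begin{condition}\label{cond}
The functions $a$ and $b$ are bounded and $\beta$-H\"older on $Q$ for some $\beta\in(0,1]$. The matrix $a$ is symmetric, and $a\ge\lambda I$ on $Q$ for some $\lambda>0$.
\end{condition}

Define $L^{\bx}_tf=\bigl(L_t(f\circ\zeta_t)\bigr)\circ\xi_t$. By the chain rule $L^{\bx}_t=\frac12a_{\bx}^{ij}\partial_{ij}+b_{\bx}^i\partial_i$, where
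\begin{equation}
a_{\bx}=P\,a(t,\xi_t)\,P^{\top},\qquad
b_{\bx}^i=\tfrac12a^{kl}(t,\xi_t)R^i_{kl}+b^k(t,\xi_t)P^i_k .
\label{ab}
\end{equation}
The transformed problem is
\begin{equation}
\partial_tv=L^{\bx}_tv,\qquad v(0,\cdot)=\phi .
\label{pde}
\end{equation}

\begin{proposition}\label{coefficients}
For $\bx,\bx'\in B_M$ and $(t,y),(t',y')\in Q$,
\begin{equation}
|a_{\bx}(t,y)-a_{\bx'}(t',y')|+|b_{\bx}(t,y)-b_{\bx'}(t',y')|\le C_M\,\delta^\beta .
\label{coef}
\end{equation}
Moreover, $a_{\bx}$ and $b_{\bx}$ satisfy Condition \ref{cond} with exponent $\beta/q$.
\end{proposition}

\begin{proof}
By Lemmas \ref{inverse} and \ref{jets}, each factor in (\ref{ab}) is bounded on $Q\times B_M$ and has increments at most $C_M\delta^\beta$. Sums and products keep these properties. This proves boundedness and (\ref{coef}), and taking $\bx'=\bx$ gives H\"older continuity. Lastly, $\langle\theta,a_{\bx}\theta\rangle\ge\lambda|P^\top\theta|^2\ge\lambda|J|^{-2}|\theta|^2$, and $J$ is bounded.
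\end{proof}

The next lemma is Kunita's change of variables \cite{Ku}, as used in \cite{CF}.

\begin{lemma}\label{change}
Let $x$ be Lipschitz with lift $\bx$, and let $v(t,y)=u(t,\xi_t(y))$. Then $u$ is a classical solution of (\ref{rpde}) exactly when $v$ is a $C_b^{1,2}$ solution of (\ref{pde}).
\end{lemma}

\begin{proof}
By Lemmas \ref{inverse} and \ref{jets}, $u\in C_b^{0,2}$ if and only if $v\in C_b^{0,2}$, so we may assume both. Let $\mathcal T$ be the set of times at which $x$ is differentiable; it has full measure. A $C_b^{0,2}$ function solves either problem exactly when it starts at $\phi$, is Lipschitz in time and satisfies the differential equation on $\mathcal T\times\R^e$. With $Y=\xi_t(y)$,
\[
\bigl[v(t+h,y)-v(t,y)\bigr]-\bigl[u(t+h,Y)-u(t,Y)\bigr]=u(t+h,\xi_{t+h}(y))-u(t+h,Y).
\]
The right side is $O(|h|)$ uniformly, so $u$ is Lipschitz in time if and only if $v$ is. For $t\in\mathcal T$ it equals $h\,\nabla u(t,Y)\cdot V(Y)\dot x_t+o(h)$. Hence
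\[
(\partial_tv-L^{\bx}_tv)(t,y)=(\partial_tu-L_tu+\nabla u\cdot V\dot x_t)(t,Y),
\]
and each side exists if the other does.
\end{proof}

We need two classical facts about parabolic equations.

\begin{lemma}[Maximum principle]\label{max}
Let $a,b$ be bounded, with $a$ symmetric and nonnegative definite. If $w$ is bounded and continuous on $Q$ and is $C^{1,2}$ for $t>0$, then
\[
\|w\|_\infty\le\|w(0,\cdot)\|_\infty+T\,\|\partial_tw-L_tw\|_\infty .
\]
\end{lemma}

\begin{proof}
Assume that $F=\|\partial_tw-L_tw\|_\infty$ is finite. Let $\eta(y)=\sqrt{1+|y|^2}$ and $N>\|L_t\eta\|_\infty$. For $\varepsilon>0$, the function $g=w-Ft-\varepsilon(\eta+Nt)$ attains its maximum on $Q$, and $\partial_tg-L_tg<0$ for $t>0$. At a maximum with $t>0$ we would have $\partial_tg\ge0\ge L_tg$. So the maximum is at $t=0$, and $g\le\|w(0,\cdot)\|_\infty$. Let $\varepsilon\to0$, and repeat for $-w$.
\end{proof}

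\begin{theorem}[Classical Cauchy problem]\label{cauchy}
Under Condition \ref{cond}, for each $\phi\in C_b^2(\R^e)$ the problem $\partial_tv=L_tv$, $v(0,\cdot)=\phi$, has a unique solution in $C_b^{1,2}$.
\end{theorem}

This belongs to the classical theory \cite{Fr,LSU}, and is quoted in \cite{CF} under the same condition. The textbook statements concern continuous or $C^{2+\alpha}$ initial data, so the appendix records how the $C_b^2$ case follows from them.

We come to the main theorem. In \cite[Theorem 15]{CF} it is assumed in addition that $\gamma>p+3$ and that $a,b$ have two bounded continuous space derivatives.

\begin{theorem}\label{main}
Let $p\ge1$, and suppose that
\begin{enumerate}
\item $V_1,\dots,V_d$ are $\Lip^\gamma$ vector fields on $\R^e$, with $\gamma>p+2$;
\item $a$ and $b$ satisfy Condition \ref{cond};
\item $\phi\in C_b^2(\R^e)$.
\end{enumerate}
Then, for every weak geometric $p$-rough path $\bx$, equation (\ref{rpde}) has exactly one solution. It is the bounded function
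\[
u^{\bx}(t,y)=v^{\bx}\bigl(t,\pi_{(V)}(0,y;\overleftarrow{\bx}^t)_t\bigr),
\]
where $v^{\bx}$ is the unique $C_b^{1,2}$ solution of (\ref{pde}). The map $\bx\mapsto u^{\bx}$ is continuous from the $\frac1p$-H\"older topology to $C(Q)$ with the uniform norm. Moreover, for each $\bx\in B_M$ there is $K=K(\bx,M)$ such that
\begin{equation}
\|u^{\bz}-u^{\bx}\|_\infty\le K\rho(\bz,\bx)^\beta\qquad\text{for all }\bz\in B_M .
\label{rate}
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{coefficients} and Theorem \ref{cauchy}, $v^{\bx}$ is well defined for every rough path. The function $u^{\bx}(t,y)=v^{\bx}(t,\zeta_t^{\bx}(y))$ is then bounded and continuous.

Fix $\bx\in B_M$ and put $A=\|Dv^{\bx}\|_\infty+\|D^2v^{\bx}\|_\infty$. For $\bz\in B_M$, the difference $v^{\bz}-v^{\bx}$ vanishes at time $0$, and
\[
(\partial_t-L^{\bz}_t)(v^{\bz}-v^{\bx})=(L^{\bz}_t-L^{\bx}_t)v^{\bx}.
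\]
By (\ref{coef}) the right side is bounded by $C_MA\rho(\bz,\bx)^\beta$. Lemma \ref{max} for the operator $L^{\bz}_t$, together with Lemma \ref{inverse}, gives
\[
\|u^{\bz}-u^{\bx}\|_\infty\le\|v^{\bz}-v^{\bx}\|_\infty+A\,\|\zeta^{\bz}-\zeta^{\bx}\|_\infty
\le C_MA\bigl(T\rho(\bz,\bx)^\beta+\rho(\bz,\bx)\bigr).
\]
Since $\rho$ is bounded on $B_M$, this proves (\ref{rate}).

By (\ref{interp}) and (\ref{rate}), $u^{\bx^n}\to u^{\bx}$ uniformly on $Q$ whenever $\bx^n\to\bx$ with uniform bounds. This gives the continuity statement. Now let the $\bx^n$ be lifts of Lipschitz paths; at least one such sequence exists. By Lemma \ref{change}, the equation driven by $x^n$ has the unique classical solution $u^{\bx^n}$. So every sequence $(u_n)$ in Definition \ref{sol} converges uniformly to $u^{\bx}$, which proves both existence and uniqueness.
\end{proof}

\begin{remark}\label{lip}
The estimate (\ref{rate}) uses (\ref{coef}) only with $t=t'$. If $a$ and $b$ are Lipschitz in space, uniformly in time, as they are in \cite[Theorem 15]{CF}, it therefore holds with exponent $1$ in place of $\beta$.
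\end{remark}

\section{Application to SPDEs}\label{spdes}

Theorem \ref{main} can replace \cite[Theorem 15]{CF} in the approximation, support and large deviation results of \cite[Sections 4--6]{CF} for Brownian, Markovian and Gaussian noise. It also transfers rates of convergence. Let $\mathbf X$ be a random rough path with Lipschitz approximations $\mathbf X^n$, and suppose that almost surely $\sup_n\|\mathbf X^n\|<\infty$ and $\rho(\mathbf X^n,\mathbf X)=O(r_n)$. Applying (\ref{rate}) to each sample gives $\|u^{\mathbf X^n}-u^{\mathbf X}\|_\infty=O(r_n^\beta)$ almost surely, and $O(r_n)$ in the setting of Remark \ref{lip}.

\appendix
\section{The classical Cauchy problem with $C_b^2$ data}

Assume Condition \ref{cond} and let $\alpha=\beta/2$. We use the following facts from \cite[Chapter IV]{LSU}, in which $k=0,1,2$.

\begin{enumerate}
\item[(i)] (Sections 11--14, in particular (13.1).) There is a kernel $\Gamma$ with
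\[
|D_y^k\Gamma(t,y,z)|\le Ct^{-(e+k)/2}\exp(-\mu|y-z|^2/t),\qquad \mu>0,
\]
such that, for $g\in C_b(\R^e)$, the function $Gg(t,y)=\int\Gamma(t,y,z)g(z)\,dz$ is a $C^{1,2}$ solution of $\partial_tv=L_tv$ for $t>0$. It is bounded and extends continuously to $Q$ with initial value $g$.

\item[(ii)] (Theorem 5.1.) For $\psi\in C_b^3(\R^e)$ there is a solution $f\in C_b^{1,2}$ with initial value $\psi$, and $|D^kf(t,y)-D^k\psi(y)|\le C\|\psi\|_{C_b^3}\,t^{\alpha/2}$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{cauchy}]
Lemma \ref{max} gives uniqueness, and also shows that $f=G\psi$ in (ii). Put $v=G\phi$. Fix a smooth compactly supported $\chi$ equal to $1$ near $0$, and let $\psi_y$ be $\chi(\cdot-y)$ times the second order Taylor polynomial of $\phi$ at $y$. The $\psi_y$ are bounded in $C_b^3$, and $D^k\psi_y(y)=D^k\phi(y)$. Also $|\phi-\psi_y|(y+h)=|h|^2\varepsilon(y,h)$, where $\varepsilon$ is bounded and tends to $0$ as $h\to0$, locally uniformly in $y$. Write $v=G\psi_y+G(\phi-\psi_y)$, and apply (ii) to the first term and (i) to the second:
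\[
|D^kv(t,y)-D^k\phi(y)|\le Ct^{\alpha/2}+Ct^{1-k/2}\int|h|^2\,\varepsilon(y,\sqrt t\,h)\exp(-\mu|h|^2)\,dh .
\]
The right side is bounded, and by dominated convergence it tends to $0$ as $t\to0$, locally uniformly in $y$. Hence $v\in C_b^{0,2}$, and the equation gives $v\in C_b^{1,2}$.
\end{proof}

\end{document}
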